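\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\setlist[enumerate]{label=\roman*),topsep=2pt,itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fact}[1]{\textnormal{$(#1)$-\textsc{Factorisation}}}

\title{Factorising Regular Graphs\\ into Triangle-Free Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$d$-factorisation} of a graph is a partition of its edges into spanning
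$d$-regular subgraphs. In 1997, Bertram and Hor\'ak gave a polynomial time
algorithm deciding whether a $4$-regular graph splits into two triangle-free
$2$-factors. They conjectured that, for every $n\geq 3$, it is NP-complete to
decide whether a $2n$-regular graph splits into two triangle-free $n$-factors,
and also whether it splits into $n$ triangle-free $2$-factors. We prove both
statements. More generally, for all $k,d\geq 2$ with $(k,d)\neq(2,2)$ and every
finite non-empty set of forbidden cycle lengths, it is NP-complete to decide
whether a $kd$-regular graph has a $d$-factorisation avoiding these lengths.
The main tool is a weighting of the Petersen graph which turns constraints
saying that $j$ colours are distinct into the same constraint for $j+1$ colours.
\end{abstract}

\section{Introduction}

All graphs below are finite and have neither loops nor parallel edges. We write
$[k]$ for $\{1,\dots,k\}$, $\triangle$ for the symmetric difference, and
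$\sqcup$ for a union of sets which are asserted to be disjoint. A
\emph{$d$-factor} of a graph is a spanning $d$-regular subgraph, and a
\emph{$d$-factorisation} is a partition of the edge set into $d$-factors. We
view a $d$-factorisation of a $kd$-regular graph as a colouring of the edges
with colours from $[k]$ in which every colour appears exactly $d$ times at every
vertex. Given a set $L$ of integers, each at least $3$, an edge-colouring is
\emph{$L$-free} if no monochromatic cycle has its length in $L$.

By a classical theorem of Petersen \cite{Pet}, every regular graph of even
degree has a $2$-factorisation. The theorem gives no control over the cycles in
the factors, and the first restriction to ask for is that none of them be a
triangle. For graphs of degree four this is algorithmically well understood.

\begin{theorem}[Bertram and Hor\'ak \cite{BH}]\label{thm:BH}
There is a polynomial time algorithm which decomposes a given $4$-regular graph
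into two triangle-free $2$-factors, or reports that this is impossible.
\end{theorem}

For larger degrees one may increase either the degree of the factors or their
number. Bertram and Hor\'ak expected both problems to be hard; their conjecture
is also recorded in the survey of Plummer \cite{Plu}.

\begin{conjecture}[Bertram and Hor\'ak \cite{BH}]\label{con:BH}
For every $n\geq 3$ it is NP-complete to decide whether a $2n$-regular graph can
be decomposed into
\begin{enumerate}
\item two triangle-free $n$-factors,
\item $n$ triangle-free $2$-factors.
\end{enumerate}
\end{conjecture}

Several neighbouring problems have been classified. A single triangle-free
$2$-factor can be found in polynomial time in any graph, as shown by Hartvigsen
\cite{Har} (see also Paluch \cite{Pal}), whereas forbidding a cycle length of at
least five makes the search for one $2$-factor NP-hard by a result of Hell,
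Kirkpatrick, Kratochv\'il and K\v{r}\'i\v{z} \cite{HKKK}. P\'eroche \cite{Per}
showed that decomposing a $4$-regular graph into two Hamiltonian cycles is
NP-complete. Without any condition on the degrees, splitting a graph into two
triangle-free subgraphs is NP-complete by a result of Burr (see
\cite[Problem GT6]{GJ}). We are not aware of an earlier proof of either part of
Conjecture~\ref{con:BH}.

For fixed $k$, $d$ and $L$ we consider the following problem, which contains
both parts.

\begin{center}
\fbox{\begin{tabular}{ll}
\multicolumn{2}{l}{\Fact{k,d,L}}\\
\emph{Input:} & A $kd$-regular graph $G$.\\
\emph{Question:} & Does $G$ have an $L$-free $d$-factorisation?
\end{tabular}}
\end{center}

\begin{theorem}\label{thm:main}
Let $k,d\geq 2$ with $(k,d)\neq(2,2)$, and let $L$ be a finite non-empty set of
integers, each at least $3$. Then \Fact{k,d,L} is NP-complete.
\end{theorem}

Our reductions start from two well-known problems.

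\begin{theorem}[Holyer \cite{Hol}, Leven and Galil \cite{LG}]\label{thm:index}
For every $k\geq 3$ it is NP-complete to decide whether a $k$-regular graph has
a proper edge-colouring with $k$ colours.
\end{theorem}

\begin{theorem}[Lov\'asz \cite{Lov}]\label{thm:hyper}
It is NP-complete to decide whether the vertices of a hypergraph with hyperedges
of size at most three can be $2$-coloured such that no hyperedge is
monochromatic.
\end{theorem}

The case $d=1$ of the factorisation problem is ordinary edge-colouring, which is
easy for $k\leq 2$, and the case $k=1$ is trivial. Theorems~\ref{thm:BH},
\ref{thm:main} and \ref{thm:index} therefore give a full classification for
triangles.

\begin{corollary}\label{cor:dichotomy}
\Fact{k,d,\{3\}} can be solved in polynomial time if $k=1$, or if $k=2$ and
$d\leq 2$. In all other cases it is NP-complete. In particular,
Conjecture~\ref{con:BH} holds.
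\end{corollary}

The substantial case is that of many factors of even degree, which includes
part~ii) of the conjecture. To see why, note that a triangle with a vertex of
degree two behaves like a pair of parallel edges which must get different
colours. Putting such a triangle on every edge of a cubic graph encodes the
double covers of that graph by $k$ even subgraphs. For $k\in\{3,4\}$ such a
cover exists precisely if the cubic graph is $3$-edge-colourable. For $k\geq 5$,
however, the $5$-cycle double cover conjecture of Celmins and Preissmann says
that every bridgeless graph has one (see \cite{Zha} for both statements). So
this reduction cannot be expected to work beyond four colours.

We get around this by mixing single and double edges. Seymour \cite{Sey}
observed that no family of cycles in the Petersen graph covers the edges of a
perfect matching twice and all other edges once. This obstruction does not
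depend on the number of available colours. Alspach, Goddyn and Zhang \cite{AGZ}
showed that the Petersen graph is the only excluded minor for such covering
problems, and Heinrich, Liu and Zhang \cite{HLZ} studied its role in
decompositions into cycles without triangles. Our contribution is to extract from
Seymour's example a gadget which forces $j+1$ colours to be pairwise distinct
while using only constraints on at most $j$ colours. By iteration, triangles
alone can force all $k$ colours to appear on $k$ given edges.

Section~\ref{sec:padding} removes the regularity assumption and settles the case
of odd $d$ and $k\geq 3$. Section~\ref{sec:two} treats $k=2$, and
Section~\ref{sec:petersen} treats even $d$ and $k\geq 3$. Throughout, $k$, $d$
and $L$ are fixed as in Theorem~\ref{thm:main}, and we put $\ell:=\max L$.

\section{Completing a Graph to a Regular Graph}\label{sec:padding}

It is more convenient to build graphs in which some vertices have small degree.
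The missing edges can be supplied in monochromatic pairs, so only an upper bound
and a parity condition remain at such vertices.

\begin{definition}
A graph $H$ is a \emph{skeleton} if $kd-\deg(v)$ is even and non-negative for
every $v\in V(H)$. Given a colouring $E(H)\to[k]$, let $\deg_i(v)$ be the number
of edges of colour $i$ at $v$. The colouring is \emph{admissible} if it is
$L$-free and
\[
\deg_i(v)\leq d\qquad\text{and}\qquad \deg_i(v)\equiv d\pmod 2
\]
for all $v\in V(H)$ and $i\in[k]$.
\end{definition}

\begin{lemma}\label{lem:padding}
Given a skeleton $H$, one can construct in polynomial time a $kd$-regular graph
$G$ which has an $L$-free $d$-factorisation if and only if $H$ has an admissible
colouring.
\end{lemma}

\begin{proof}
Regular graphs of any given degree and arbitrarily large girth exist by a
theorem of Erd\H{o}s and Sachs \cite{ES}, and passing to the bipartite double
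cover does not decrease the girth. So we may fix a $kd$-regular bipartite graph
$R$ of girth greater than $\ell$. Let $X$ and $Y$ be its sides, so $|X|=|Y|$, and
fix an edge $xy$ with $x\in X$ and $y\in Y$.

To \emph{attach a pad} at a vertex $v$ means to add a new copy of $R-xy$
together with the edges $vx$ and $vy$. Let $G$ be obtained from $H$ by attaching
$(kd-\deg(v))/2$ pads at every $v\in V(H)$. Then $G$ is $kd$-regular. A cycle of
$G$ which is not in $H$ lies in a single pad together with its vertex $v$. This
subgraph is a subdivision of $R$, so the cycle is longer than $\ell$.

Suppose that $G$ has an $L$-free $d$-factorisation, and consider a pad at $v$
and a colour $i$. Counted from $X$, the number of edges of colour $i$ in the copy
of $R-xy$ is $d|X|-1$ if $vx$ has colour $i$, and $d|X|$ otherwise. The same
holds for $Y$ and $vy$. Hence $vx$ and $vy$ have the same colour. Every colour
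thus appears an even number of times on the pad edges at $v$, and the
restriction of the factorisation to $H$ is admissible.

Conversely, take an admissible colouring of $H$. Since
\[
\sum_{i\in[k]}\frac{d-\deg_i(v)}{2}=\frac{kd-\deg(v)}{2},
\]
we can assign the colour $i$ to exactly $(d-\deg_i(v))/2$ of the pads at $v$. By
K\H{o}nig's edge-colouring theorem, $R$ is a union of $kd$ disjoint perfect
matchings. It therefore has a $d$-factorisation, and by permuting colours we can
give $xy$ any colour we like. Colour each pad accordingly, with $vx$ and $vy$
taking the colour assigned to the pad. The result is a $d$-factorisation of $G$.
It is $L$-free because all cycles of length at most $\ell$ lie in $H$.
\end{proof}

For odd $d$, the parity condition is already hard to satisfy.

\begin{proposition}\label{prop:odd}
Let $k\geq 3$ and let $d$ be odd. Then it is NP-hard to decide whether a
skeleton has an admissible colouring.
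\end{proposition}

\begin{proof}
Every $k$-regular graph is a skeleton, since $k(d-1)$ is even. In an admissible
colouring, each of the $k$ colours appears an odd number of times on the $k$
edges at a vertex, and hence exactly once. Conversely, a proper edge-colouring
with $k$ colours satisfies the degree conditions and has no monochromatic cycle.
The claim follows from Theorem~\ref{thm:index}.
\end{proof}

\section{Factorisations into Two Factors}\label{sec:two}

In this section $k=2$ and $d\geq 3$. The gadget we need is an edge lying on $d$
short cycles which exhaust the opposite colour at both of its ends. It passes
its colour to all remaining edges at these ends, much like the signal senders of
Burr, Erd\H{o}s and Lov\'asz \cite{BEL} in Ramsey theory.

We first need paths which are forced to be monochromatic. If $d$ is even, a
\emph{wire} is a path whose interior vertices have degree two in the whole
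graph. If $d$ is odd, a \emph{wire} is obtained from such a path by attaching, at
each interior vertex $v$, a $4$-cycle $vrstv$ with three new vertices $r,s,t$ of
degree two. The length and the ends of a wire are those of its path.

\begin{lemma}\label{lem:wire}
In every admissible colouring, the path of a wire is monochromatic. Conversely,
every monochromatic colouring of this path extends to the wire such that the
degree conditions hold at all its vertices other than the ends, and none of the
attached $4$-cycles is monochromatic.
\end{lemma}

\begin{proof}
If $d$ is even, the degree conditions at a vertex of degree two say that its
edges have the same colour. If $d$ is odd, they say that its edges have
different colours. In that case the colours alternate along $vrstv$, so this
cycle contributes one edge of each colour at $v$. The parity condition at $v$
then holds precisely if the two path edges at $v$ agree. When they do, the
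colours appear three times and once at $v$, which is allowed as $d\geq 3$.
\end{proof}

By the \emph{colour of a wire} we mean the colour of its path.

\begin{proposition}\label{prop:two}
Let $k=2$ and $d\geq 3$. Then it is NP-hard to decide whether a skeleton has an
admissible colouring.
\end{proposition}

\begin{proof}
Let $\mathcal{H}$ be a hypergraph as in Theorem~\ref{thm:hyper}, without
isolated vertices or empty hyperedges. By repeating vertices, write every
hyperedge as a tuple with $d+1$ entries. Let $s_x\geq 1$ be the total number of
entries equal to the vertex $x$. We construct a graph $H$ as follows.
\begin{enumerate}
\item For every vertex $x$ of $\mathcal{H}$, take a cycle $Z_x$ of length
$2\ell s_x$. Fix one of its two perfect matchings and call the edges of this
matching \emph{spines}. Join the ends of each spine by $d$ new wires of length
$\ell-1$, its \emph{pages}.
\item For every hyperedge, take $2\ell(d-2)$ \emph{test vertices} and group them
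into pairs. Join the two vertices of each pair by $d-1$ wires of length
$\ell+1$.
\item For every test vertex $t$ and every entry $x$ of its hyperedge, join $t$ to
a vertex of $Z_x$ by a wire of length $\ell+1$. In total $2\ell(d-2)s_x$ of
these wires end on $Z_x$. Distribute them such that every vertex of $Z_x$
receives exactly $d-2$.
\end{enumerate}
As $\ell-1\geq 2$, there are no parallel edges. The vertices of the cycles $Z_x$
and the test vertices have degree $2d$, and all other vertices have degree $2$ or
$4$. So $H$ is a skeleton, and it can be built in polynomial time.

Suppose that $H$ has an admissible colouring. Each page forms a cycle of length
$\ell\in L$ with its spine. By Lemma~\ref{lem:wire}, all $d$ pages of a spine
therefore have the colour opposite to that of the spine. No further edge of this
opposite colour is allowed at an end of the spine, so all other edges at both
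ends have the colour of the spine. Every vertex of $Z_x$ is an end of a spine.
It follows that $Z_x$ and all wires from iii) ending on $Z_x$ have one common
colour, which we give to $x$. The $d+1$ wires from iii) at a test vertex cannot
all have the same colour, so no hyperedge is monochromatic.

Conversely, take a $2$-colouring of $\mathcal{H}$ without monochromatic
hyperedges. Give the colour of $x$ to $Z_x$ and to the wires from iii) ending on
it, and give the opposite colour to the pages on $Z_x$. Every vertex of $Z_x$ now
sees each colour $d$ times. At a test vertex, some number $r$ of the wires from
iii) have colour $1$, where $1\leq r\leq d$, and $r$ is the same for both
vertices of a pair. Give colour $1$ to $d-r$ of the $d-1$ wires joining the pair
and colour $2$ to the remaining $r-1$. After extending the colouring by
Lemma~\ref{lem:wire}, all degree conditions hold.

A cycle which uses a wire from ii) or iii), or which runs around some $Z_x$, is
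longer than $\ell$. So is a cycle formed by two pages of one spine, because
$2\ell-2>\ell$. Any other cycle is an attached $4$-cycle or consists of a spine
and one of its pages, and none of these is monochromatic. The colouring is thus
admissible.
\end{proof}

\section{Even Factors and the Petersen Graph}\label{sec:petersen}

We now assume that $k\geq 3$ and that $d$ is even, so the colour classes of an
admissible colouring are even subgraphs. We first allow an edge to carry several
distinct colours at once, which makes hardness easy. The Petersen graph is then
used to bring the number of colours per edge down to two, and two distinct
colours can be enforced by a single forbidden cycle.

\begin{definition}
A \emph{weighted graph} $(F,w)$ is a graph $F$ with positive integer edge weights
$w$. The \emph{weighted degree} of a vertex is the total weight of its edges. A
\emph{$k$-cover} of $(F,w)$ assigns to every edge $e$ a set $S(e)\subseteq[k]$
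with $|S(e)|=w(e)$ such that, at every vertex, each colour lies in the sets of an
even number of incident edges. The cover is \emph{thin} if this number is always
$0$ or $2$.
\end{definition}

We describe the Petersen graph by the vertices $p_i,q_i$ and the edges
$p_ip_{i+1}$, $q_iq_{i+2}$ and $p_iq_i$ for $i\in\mathbb{Z}_5$. The edges
$p_iq_i$ are its \emph{spokes}.

\begin{definition}\label{def:gadget}
For $j\geq 2$, let $P_j$ be the Petersen graph without the edge $p_0p_1$,
weighted as follows (see Figure~\ref{fig:gadget}).
\[
\begin{array}{c|l}
\text{weight} & \text{edges}\\ \hline
j   & p_0q_0,\ p_1q_1,\ p_2q_2,\ p_3q_3\\
2   & p_4q_4\\
j-1 & q_0q_2,\ p_2p_3,\ q_1q_3\\
1   & p_0p_4,\ p_3p_4,\ p_1p_2,\ q_0q_3,\ q_1q_4,\ q_2q_4
\end{array}
\]
The eight vertices other than $p_0$ and $p_1$ are \emph{inner}. To \emph{expand}
an edge $uv$ of weight $j+1$ in a weighted graph means to delete it, add a copy
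of $P_j$, and identify $p_0$ with $u$ and $p_1$ with $v$.
\end{definition}

Restoring the edge $p_0p_1$ with weight one turns $P_2$ into Seymour's example.
An expansion does not change the weighted degree of any old vertex, and the new
vertices have weighted degree $2j$ or $4$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  v/.style={draw,circle,inner sep=1pt,minimum size=17pt,font=\small},
  e/.style={fill=white,inner sep=1.5pt,font=\small}]
\node[v] (p0) at (126:3.8) {$p_0$};  \node[v] (q0) at (126:2.1) {$q_0$};
\node[v] (p1) at (54:3.8)  {$p_1$};  \node[v] (q1) at (54:2.1)  {$q_1$};
\node[v] (p2) at (-18:3.8) {$p_2$};  \node[v] (q2) at (-18:2.1) {$q_2$};
\node[v] (p3) at (-90:3.8) {$p_3$};  \node[v] (q3) at (-90:2.1) {$q_3$};
\node[v] (p4) at (198:3.8) {$p_4$};  \node[v] (q4) at (198:2.1) {$q_4$};
\foreach \i in {0,...,4}
  \draw[line width=1.6pt] (p\i) -- node[e] {$S_{\i}$} (q\i);
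\draw (p0) -- node[e] {$a$} (p4);
\draw (p3) -- node[e] {$b$} (p4);
\draw (p1) -- node[e] {$c$} (p2);
\draw (p2) -- node[e] {$B$} (p3);
\draw (q0) -- node[e] {$A$} (q2);
\draw (q1) -- node[e] {$C$} (q3);
\draw (q0) -- node[e] {$x$} (q3);
\draw (q1) -- node[e] {$y$} (q4);
\draw (q2) -- node[e] {$z$} (q4);
\end{tikzpicture}
\caption{The gadget $P_j$ with the sets of a cover. Lower-case letters are single
colours. The sets $A,B,C$ have size $j-1$, the sets $S_0,\dots,S_3$ have size
$j$, and $S_4$ has size $2$.}
\label{fig:gadget}
\end{figure}

Although no edge of $P_j$ has weight above $j$, the gadget behaves exactly like
an edge of weight $j+1$.

\begin{lemma}\label{lem:expand}
Let $j\geq 2$, and let $(F',w')$ arise from $(F,w)$ by expanding an edge $uv$ of
weight $j+1$.
\begin{enumerate}
\item If $(F',w')$ has a $k$-cover, then so does $(F,w)$.
\item If $(F,w)$ has a thin $k$-cover, then so does $(F',w')$.
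\end{enumerate}
\end{lemma}

\begin{proof}
We name the sets on the edges of $P_j$ as in Figure~\ref{fig:gadget}. That is,
$S_i=S(p_iq_i)$ and
\begin{align*}
S(p_0p_4)&=\{a\}, & S(p_3p_4)&=\{b\}, & S(p_1p_2)&=\{c\},\\
S(q_0q_3)&=\{x\}, & S(q_1q_4)&=\{y\}, & S(q_2q_4)&=\{z\},\\
S(q_0q_2)&=A,     & S(p_2p_3)&=B,     & S(q_1q_3)&=C.
\end{align*}

For i), take a $k$-cover of $(F',w')$. At an inner vertex, the set on the spoke
is the symmetric difference of the other two sets. Its size is the sum of their
sizes, so these two sets are disjoint. The eight inner vertices thus give
\begin{align}
S_0&=A\sqcup\{x\},\label{eq:0}\\
S_1&=C\sqcup\{y\},\label{eq:1}\\
S_2&=B\sqcup\{c\}=A\sqcup\{z\},\label{eq:2}\\
S_3&=B\sqcup\{b\}=C\sqcup\{x\},\label{eq:3}\\
S_4&=\{a\}\sqcup\{b\}=\{y\}\sqcup\{z\}.\label{eq:4}
\end{align}
We claim that $x=b$ and $a\notin A$. By \eqref{eq:4} there are two
possibilities.

\emph{Case 1}: $y=a$ and $z=b$.

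Here $b\in S_2$, while $b\notin B$ by \eqref{eq:3}. So \eqref{eq:2} gives $c=b$
and $A=B$. By \eqref{eq:0} we then have $x\notin B$, and so \eqref{eq:3} gives
$x=b$ and $C=B$. Finally, \eqref{eq:1} shows that $a=y$ is not in $C=A$.

\emph{Case 2}: $y=b$ and $z=a$.

By \eqref{eq:1} we have $b\notin C$, so \eqref{eq:3} gives $x=b$. Moreover,
$a=z\notin A$ by \eqref{eq:2}.

This proves the claim. As $a\neq b$, it follows from \eqref{eq:0} that
$a\notin S_0$. Hence $W:=S_0\sqcup\{a\}$ has $j+1$ elements. Now add up the
parity conditions of all inner vertices. Every edge with two inner ends is
counted twice, which leaves
\[
S_1\mathbin{\triangle}\{c\}=S_0\mathbin{\triangle}\{a\}=W.
\]
Deleting the inner vertices and putting $S(uv):=W$ therefore preserves the parity
of every colour at $u$ and at $v$. This yields a $k$-cover of $(F,w)$.

For ii), take a thin $k$-cover of $(F,w)$ and let $W:=S(uv)$. Choose distinct
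$a,b\in W$ and put
\[
A=B=C:=W\setminus\{a,b\},\qquad c=x=z:=b,\qquad y:=a,
\]
\[
S_0=S_2=S_3:=W\setminus\{a\},\qquad S_1:=W\setminus\{b\},\qquad S_4:=\{a,b\}.
\]
These sets have the required sizes and satisfy \eqref{eq:0}--\eqref{eq:4}, so
each colour appears $0$ or $2$ times at every inner vertex. Since
$S_0\sqcup\{a\}=S_1\sqcup\{c\}=W$, each colour appears at $u$ and at $v$ as often
as before. Keeping the sets on all other edges gives a thin $k$-cover of
$(F',w')$.
\end{proof}

\begin{lemma}\label{lem:onetwo}
Given a $k$-regular graph $Q$, one can construct in polynomial time a weighted
graph $(F,w)$ with the following properties.
\begin{enumerate}
\item All weights are $1$ or $2$, all weighted degrees are even and at most $2k$,
and $F$ has girth greater than $\ell$.
\item If $(F,w)$ has a $k$-cover, then $Q$ has a proper edge-colouring with $k$
colours.
\item If $Q$ has such a colouring, then $(F,w)$ has a thin $k$-cover.
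\end{enumerate}
\end{lemma}

\begin{proof}
Start with two disjoint copies of $Q$ whose edges have weight $1$, and join the
two copies of each vertex by an edge of weight $k$. All weighted degrees equal
$2k$. In a $k$-cover, an edge of weight $k$ carries the whole set $[k]$. Each
colour then appears an odd number of times, and hence exactly once, on the $k$
edges of weight $1$ at a vertex. Conversely, using the same proper edge-colouring
on both copies of $Q$ gives a thin $k$-cover. So ii) and iii) hold for this
weighted graph.

Now, for $j=k-1,k-2,\dots,2$ in turn, expand all edges of weight $j+1$. After the
round with index $j$ all weights are at most $j$, so in the end they are $1$ or
$2$. The weighted degrees remain even and at most $2k$, and ii) and iii) are
preserved by Lemma~\ref{lem:expand}. Since $P_j$ has $14$ edges, the number of
edges grows by a factor of at most $14^{k-2}$ in total, which is a constant.

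Finally, replace every edge by a path of $\ell+1$ edges of the same weight. The
new vertices have weighted degree $2$ or $4$, and the girth now exceeds $\ell$.
In a $k$-cover, the two edges at a vertex of degree two carry the same set, so
ii) and iii) are not affected.
\end{proof}

\begin{proposition}\label{prop:even}
Let $k\geq 3$ and let $d$ be even. Then it is NP-hard to decide whether a
skeleton has an admissible colouring.
\end{proposition}

\begin{proof}
Let $Q$ be a $k$-regular graph and let $(F,w)$ be given by
Lemma~\ref{lem:onetwo}. We obtain $H$ from $F$ by joining the ends of every edge
$e$ of weight $2$ by a new path $T_e$ of length $\ell-1\geq 2$. The degree in $H$
of a vertex of $F$ is its weighted degree, and all other vertices have degree
two. As $kd$ is even and at least $2k$, the graph $H$ is a skeleton. Since $F$
has girth greater than $\ell$, the only cycles of length at most $\ell$ in $H$
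are the cycles $T_e+e$, and these have length exactly $\ell$.

Suppose that $H$ has an admissible colouring. Every colour appears an even number
of times at every vertex, so each path $T_e$ is monochromatic. Because
$\ell\in L$, its colour differs from that of $e$. For an edge $e$ of weight $2$,
let $S(e)$ consist of these two colours, and for an edge $e$ of weight $1$, let
$S(e)$ consist of the colour of $e$. This is a $k$-cover of $(F,w)$, so $Q$ has a
proper edge-colouring with $k$ colours.

Conversely, if $Q$ has such a colouring, then $(F,w)$ has a thin $k$-cover $S$.
Give every edge $e$ of $F$ a colour from $S(e)$ and, if $w(e)=2$, give the other
colour of $S(e)$ to all of $T_e$. Each colour appears $0$ or $2$ times at every
vertex, and no cycle $T_e+e$ is monochromatic. The colouring is thus admissible,
and the claim follows from Theorem~\ref{thm:index}.
\end{proof}

All cases of the main theorem are now covered.

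\begin{proof}[Proof (of Theorem~\ref{thm:main})]
As $L$ is fixed and finite, one can check in polynomial time whether an
edge-colouring is an $L$-free $d$-factorisation, so the problem is in NP. By
Lemma~\ref{lem:padding} it remains to show that deciding the existence of an
admissible colouring of a skeleton is NP-hard. If $k=2$, then $d\geq 3$ and this
is Proposition~\ref{prop:two}. If $k\geq 3$, it is Proposition~\ref{prop:odd} or
Proposition~\ref{prop:even}, according to the parity of $d$.
\end{proof}

\section{Concluding Remarks}

By Corollary~\ref{cor:dichotomy}, the algorithm of Bertram and Hor\'ak cannot be
extended to more factors or to factors of larger degree unless
$\mathrm{P}=\mathrm{NP}$. In the graphs of Section~\ref{sec:petersen}, the cycles
of length at most $\ell$ are even pairwise edge-disjoint. For a single
$2$-factor, this assumption is known to make both triangles and $4$-cycles easy
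to avoid, by a theorem of Iwamasa, Kobayashi and Takazawa \cite{IKT}. For a
factorisation into three or more $2$-factors it does not help.

Our results leave out the pair $(k,d)=(2,2)$ with $L\neq\{3\}$. Neither reduction
reaches this case. For $d=2$, a spine passes its colour to only one further edge
at each end, so it cannot copy information, and for $k=2$ the problem in
Theorem~\ref{thm:index} is easy.

\begin{question}
For which finite sets $L$ can \Fact{2,2,L} be solved in polynomial time? In
particular, what happens for $L=\{4\}$ and $L=\{3,4\}$?
\end{question}

Finally, every pad is attached along an edge-cut of size two, and these cuts are
what enforces the parity conditions in our constructions. We do not know whether
they can be avoided.

\begin{question}
Is there an $n_0$ such that, for all $n\geq n_0$, every $4$-edge-connected
$2n$-regular graph can be decomposed into triangle-free $2$-factors?
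\end{question}

\begin{thebibliography}{HKKK88}

\bibitem[AGZ94]{AGZ}
B.~Alspach, L.~Goddyn and C.-Q.~Zhang.
Graphs with the circuit cover property.
\emph{Trans. Amer. Math. Soc.} 344:131--154, 1994.

\bibitem[BH97]{BH}
E.~Bertram and P.~Hor\'ak.
Decomposing 4-regular graphs into triangle-free 2-factors.
\emph{SIAM J. Discrete Math.} 10:309--317, 1997.

\bibitem[BEL76]{BEL}
S.~A.~Burr, P.~Erd\H{o}s and L.~Lov\'asz.
On graphs of Ramsey type.
\emph{Ars Combin.} 1:167--190, 1976.

\bibitem[ES63]{ES}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}
12:251--257, 1963.

\bibitem[GJ79]{GJ}
M.~R.~Garey and D.~S.~Johnson.
\emph{Computers and Intractability}. Freeman, 1979.

\bibitem[Har24]{Har}
D.~Hartvigsen.
Finding triangle-free 2-factors in general graphs.
\emph{J. Graph Theory} 106:581--662, 2024.

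\bibitem[HLZ98]{HLZ}
K.~Heinrich, J.~Liu and C.-Q.~Zhang.
Triangle-free circuit decompositions and Petersen minor.
\emph{J. Combin. Theory Ser. B} 72:197--207, 1998.

\bibitem[HKKK88]{HKKK}
P.~Hell, D.~Kirkpatrick, J.~Kratochv\'il and I.~K\v{r}\'i\v{z}.
On restricted two-factors.
\emph{SIAM J. Discrete Math.} 1:472--484, 1988.

\bibitem[Hol81]{Hol}
I.~Holyer.
The NP-completeness of edge-coloring.
\emph{SIAM J. Comput.} 10:718--720, 1981.

\bibitem[IKT23]{IKT}
Y.~Iwamasa, Y.~Kobayashi and K.~Takazawa.
Finding a maximum restricted $t$-matching via Boolean edge-CSP.
arXiv:2310.20245, 2023.

\bibitem[LG83]{LG}
D.~Leven and Z.~Galil.
NP completeness of finding the chromatic index of regular graphs.
\emph{J. Algorithms} 4:35--44, 1983.

\bibitem[Lov73]{Lov}
L.~Lov\'asz.
Coverings and colorings of hypergraphs.
In \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory and
Computing}, pages 3--12, 1973.

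\bibitem[Pal23]{Pal}
K.~Paluch.
Triangle-free 2-matchings.
arXiv:2311.13590, 2023.

\bibitem[P\'er84]{Per}
B.~P\'eroche.
NP-completeness of some problems of partitioning and covering in graphs.
\emph{Discrete Appl. Math.} 8:195--208, 1984.

\bibitem[Pet91]{Pet}
J.~Petersen.
Die Theorie der regul\"aren graphs.
\emph{Acta Math.} 15:193--220, 1891.

\bibitem[Plu07]{Plu}
M.~D.~Plummer.
Graph factors and factorization: 1985--2003: A survey.
\emph{Discrete Math.} 307:791--821, 2007.

\bibitem[Sey79]{Sey}
P.~D.~Seymour.
Sums of circuits.
In \emph{Graph Theory and Related Topics}, pages 341--355. Academic Press, 1979.

\bibitem[Zha12]{Zha}
C.-Q.~Zhang.
\emph{Circuit Double Cover of Graphs}. Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
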